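\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{othertheorem}{Theorem}
\renewcommand{\theothertheorem}{\Alph{othertheorem}}
\newtheorem{remark}{Remark}[section]
\newcommand{\SN}{\mathbb S^N}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\sech}{\operatorname{sech}}

\title[Sharp stability for the Chang--Yang inequality]{Sharp stability for the generalized Chang--Yang inequality on $\mathbb S^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $N\ge3$, Gui, Li, Wei and Ye showed that Beckner's functional $J_{1/2,N}$ is nonnegative on functions with zero center of mass. We strengthen this to
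\[
\frac{J_{1/2,N}(u)}{(N-1)!}\ge d_N\,\frac{e^{\E(u)}-1}{e^{\E(u)}+C_0},
\qquad \E(u)=\frac1{2(N-1)!}\int_{\SN}uP_Nu\,dw,
\]
where $C_0$ is independent of $N$. The explicit constant $d_N$ and the exponent are optimal in every dimension, and one may take $C_0=0$ for large $N$. We also remove the center-of-mass condition for every $\frac12\le\alpha\le1$, with an optimal logarithmic correction. This extends the Chang--Gui inequality to all $N\ge3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Beckner's inequality at the endpoint}
Let $dw$ be the uniform probability measure on $\SN$. Let $P_N$ be the conformally covariant operator that annihilates constants and multiplies spherical harmonics of degree $k\ge1$ by $\Gamma(k+N)/\Gamma(k)$. This paper concerns the functional
\[
J_{\alpha,N}(u)=\frac\alpha2\int_{\SN}uP_Nu\,dw+(N-1)!\int_{\SN}u\,dw-\frac{(N-1)!}{N}\log\int_{\SN}e^{Nu}dw
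\]
on $H^{N/2}(\SN)$. We write
\[
a(u)=\frac{\int_{\SN}\xi e^{Nu}dw}{\int_{\SN}e^{Nu}dw},\qquad
\mathcal L_N=\{u\in H^{N/2}(\SN):a(u)=0\}.
\]

Beckner's inequality \cite{Be} says that $J_{1,N}\ge0$. On $\mathcal L_N$ the functional stays bounded below for $\alpha>\frac12$, by work of Aubin \cite{Au}, Chang--Yang \cite{CY95} and Wei--Xu \cite{WX}. The Chang--Yang conjecture \cite{CY87} predicts that the infimum is zero down to $\alpha=\frac12$. Gui and Moradifam \cite{GM} proved it on $\mathbb S^2$, and the higher-dimensional case was settled recently.

\begin{othertheorem}[Gui--Li--Wei--Ye \cite{GLWY}]\label{thmA}
If $N\ge3$ and $\alpha\ge\frac12$, then $J_{\alpha,N}\ge0$ on $\mathcal L_N$, and only constants give equality.
\end{othertheorem}

Gui, Hu, Li, Wei, Xie and Ye \cite{GHLWXY} then showed that all critical points are constant when $\alpha\ge\frac12$ and $\alpha\ne1$.

We ask how well the deficit controls $u$, in the spirit of Bianchi and Egnell \cite{BE}. Put
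\[
\E(u)=\frac1{2(N-1)!}\int_{\SN}uP_Nu\,dw,\qquad \J_\alpha(u)=\frac{J_{\alpha,N}(u)}{(N-1)!}.
\]
Theorem \ref{thmA} gives $\J_\alpha\ge(\alpha-\frac12)\E$ on $\mathcal L_N$, and this control disappears at $\alpha=\frac12$. Our main result restores it. With $\psi=\Gamma'/\Gamma$, define
\[
\gamma_N=\psi(N)-\psi(\tfrac N2),\qquad d_N=\frac{\gamma_N}2-\frac{\log2}N,\qquad A_N=\frac N{N-2}\,e^{-3\gamma_N}.
\]

\begin{theorem}\label{main}
There are absolute constants $C_0$ and $N_0$ with the following properties.
\begin{enumerate}
\item[(i)] For every $N\ge3$, $\alpha\ge\frac12$ and $u\in\mathcal L_N$,
\begin{equation}\label{eq:main}
\J_\alpha(u)\ge\Big(\alpha-\frac12\Big)\E(u)+d_N\,\frac{e^{\E(u)}-1}{e^{\E(u)}+C_0}.
\end{equation}
\item[(ii)] For every $N\ge3$, as $Z\to\infty$,
\[
\inf\{\J_{1/2}(u):u\in\mathcal L_N,\ \E(u)=Z\}=d_N-(A_N+o(1))e^{-Z}.
\]
\item[(iii)] If $N\ge N_0$, then $\J_{1/2}(u)\ge d_N\big(1-e^{-\E(u)}\big)$ for every $u\in\mathcal L_N$.
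\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), at $\alpha=\frac12$ neither $d_N$ nor the exponent $\E(u)$ can be multiplied by a factor larger than one in (i) or (iii). The set $\{u\in\mathcal L_N:\J_{1/2}(u)\le d\}$ is bounded in $H^{N/2}$ modulo constants exactly when $d<d_N$. Since $\frac19<d_N<\frac12\log2$ and $\J_{1/2}\le\frac12\E$, the bound \eqref{eq:main} also has the right order at small energy, uniformly in $N$. We do not compute $C_0$ or $N_0$, and we do not know whether (iii) holds for all $N\ge3$.
\end{remark}

The hypothesis $a(u)=0$ can be removed as well.

\begin{theorem}\label{free}
Let $N\ge3$ and $\frac12\le\alpha\le1$. Every $u\in H^{N/2}(\SN)$ satisfies
\begin{equation}\label{eq:free}
\J_\alpha(u)\ge\frac{1-\alpha}2\max\Big\{\frac1\alpha,\frac{N+1}N\Big\}\log\big(1-|a(u)|^2\big),
\end{equation}
and the coefficient of the logarithm is the smallest possible. If $\alpha\le\frac N{N+1}$, one may add to the right-hand side
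\[
\Big(\alpha-\frac12\Big)Z+d_N\frac{e^Z-1}{e^Z+C_0},\qquad Z=\inf_{|\zeta|<1}\E\Big(u+\frac1\alpha\log(1-\zeta\cdot\xi)\Big).
\]
\end{theorem}

For $\alpha=\frac N{N+1}$, inequality \eqref{eq:free} was proved by Chang and Gui \cite{CG} on $\mathbb S^2$. Gui, Hu and Xie \cite{GHX} deduced it from the centered inequality for axially symmetric functions when $N=6,8$. Ghosh and Karmakar \cite{GK} studied its conformal invariance and stability on $\mathbb S^2$. Our passage from Theorem \ref{main} to Theorem \ref{free} follows these ideas.

The proof of Theorem \ref{main} is carried out for densities. First we refine the moment estimate of \cite{GLWY}, together with the second-variation argument used there, which goes back to Frank and Lieb \cite{FL}. This gives stability away from pairs of antipodal point masses. Near such a pair we split the density in two and apply the dual form of Theorem \ref{thmA} to each piece in its own conformal frame. This controls the errors up to the second term in (ii).

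On $\mathbb S^2$, the dual form of the Chang--Yang inequality appears in \cite{GKSV} and in the work of Andreasson, Berman and Svensson cited there. For the Sobolev inequality, two-bubble thresholds and dimensionally sharp stability were found in \cite{Ko} and \cite{DEFFL}, respectively. Two-point concentration for the Onofri inequality with $N$-Dirichlet energy is studied in \cite{CD}.

\subsection{Outline of the paper}
Section \ref{prelim} sets up the dual problem. Section \ref{eigen} bounds the deficit in terms of the second moments, and Section \ref{two} treats the two-bubble regime. The inequalities are proved in Section \ref{proofs}. Appendix \ref{optimal} contains the examples that show their optimality.

\section{Preliminaries}\label{prelim}

Throughout, $N\ge3$, and $C,c$ denote positive constants independent of $N$. Integrals are taken with respect to $dw$ unless another measure is shown. In double integrals $s=\xi\cdot\eta$.

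\subsection{Integral identities}
A \emph{density} is a function $\rho\ge0$ with $\int\rho=1$ and $\int\rho\log\rho<\infty$. It is \emph{centered} if $\int\xi\rho=0$. We write $M_{ij}=\int\xi_i\xi_j\rho$ and let $m=m(\rho)\in[\frac1{N+1},1)$ be the largest eigenvalue of $M$.

The beta integral gives
\[
\int\log\frac2{1-\xi_1}=\gamma_N=\log2+\int_0^1\frac{r^{N-1}}{1+r}\,dr .
\]
Hence $\frac19<d_N<\frac12\log2$ and $A_N\le\frac38$, while $d_N\to\frac12\log2$ and $A_N\to\frac18$ as $N\to\infty$.

Let $G$ be the operator with kernel $\log\frac2{1-s}-\gamma_N$. It annihilates constants and equals $(N-1)!P_N^{-1}$ on their orthogonal complement \cite[Lemma 3.2]{GLWY}. Define
\[
S(\rho)=\frac1N\int\rho\log\rho,\qquad I(h)=\frac12\int h\,Gh,\qquad D(\rho)=S(\rho)-2I(\rho).
\]
Then $I(h)=\E(Gh)\ge0$, and
\begin{equation}\label{CS}
\Big(\int h\chi\Big)^2\le4I(h)\E(\chi)\qquad\text{if }\int h=0 .
\end{equation}
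The logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CL} states that
\begin{equation}\label{HLS}
I(\rho)\le S(\rho)\quad\text{for every density }\rho .
\end{equation}
If $\rho=e^{Nu}/\int e^{Nu}$, then $\frac1N\log\int e^{Nu}=\int u\rho-S(\rho)$. Completing the square, as in \cite{DJ}, we obtain
\begin{equation}\label{square}
\J_{1/2}(u)=D(\rho)+\tfrac12\E(u-2G\rho)\ge D(\rho)+\tfrac12\Big(\sqrt{\E(u)}-\sqrt{4I(\rho)}\Big)^2 .
\end{equation}

For $\zeta=(\tanh t)p$ with $t\ge0$ and $p\in\SN$, put
\[
\varphi_\zeta(\xi)=\log\frac{\sqrt{1-|\zeta|^2}}{1-\zeta\cdot\xi},\qquad b_\zeta=e^{N\varphi_\zeta}.
\]
Use the coordinates $\xi=\tanh(t-r)\,p+\sech(t-r)\,\omega$, where $r\in\mathbb R$ and $\omega\perp p$ is a unit vector. The map
\[
\Phi_\zeta(\xi)=-(\tanh r)\,p+(\sech r)\,\omega
\]
is conformal with Jacobian $b_\zeta$, and
\begin{equation}\label{conf}
1-\Phi_\zeta(\xi)\cdot\Phi_\zeta(\eta)=e^{\varphi_\zeta(\xi)+\varphi_\zeta(\eta)}(1-s).
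\end{equation}
Under $b_\zeta\,dw$, the variable $r$ has law $c_N\sech^Nr\,dr$ with $c_N\le\sqrt N$. Moreover,
\begin{gather}
1-p\cdot\xi=\frac{2e^{2r-2t}}{1+e^{2r-2t}},\qquad t-\varphi_\zeta=\log\frac{1+e^{2r}}{1+e^{2r-2t}},\label{cyl}\\
\int e^{2r}b_\zeta=\frac N{N-2},\qquad\int\log(1+e^{2r})\,b_\zeta=\gamma_N.\label{mom}
\end{gather}
If $\tilde\sigma$ is the push-forward of a density $\sigma$ by $\Phi_\zeta$, then
\begin{equation}\label{push}
S(\tilde\sigma)=S(\sigma)-\int\varphi_\zeta\sigma,\qquad I(\tilde\sigma)=I(\sigma)-\int\varphi_\zeta\sigma .
\end{equation}
By Hersch's lemma \cite{He}, some $\zeta$ makes $\tilde\sigma$ centered. We call it a \emph{Hersch point} of $\sigma$. The vector $\nabla_\zeta\varphi_\zeta(\xi)$ is the image of $\Phi_\zeta(\xi)$ under an invertible matrix depending only on $\zeta$. So the Hersch points are the critical points of $\zeta\mapsto\int\varphi_\zeta\sigma$.

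\subsection{Existence of a minimizer}

\begin{proposition}\label{exist}
Let $\frac1{N+1}\le\kappa<1$ and $0<\lambda<1+\frac1\kappa$, and let $R$ be continuous on $[0,\kappa]$. Then $S-\lambda I-R(m)$ attains its infimum among centered densities with $m\le\kappa$.
\end{proposition}

\begin{proof}
Here $N$ is fixed. Let $B_z$ be the cap of radius $\delta$ about $z$. The function $\Omega(\xi,\eta)=|B_\xi\cap B_\eta|/|B_\xi|$ is Lipschitz and equals $1$ on the diagonal, so $(1-\Omega)\log\frac2{1-s}$ is continuous. Suppose all these caps have $\rho$-mass at most $\nu\le1$. Apply \eqref{HLS} to the normalized restriction of $\rho$ to $B_z$ and integrate in $z$. This gives
\begin{equation}\label{local}
0\le\frac12\iint\Omega\log\frac2{1-s}\,\rho(\xi)\rho(\eta)\le\frac\nu N\int\rho\log_+\rho+\nu\log\frac e\nu .
\end{equation}

An admissible density satisfies $\int(z\cdot\xi+\kappa)^2\rho\le\kappa(1+\kappa)$. We may therefore take $\nu=\kappa(1+\kappa)/(\cos\delta+\kappa)^2$, which is less than $1/\lambda$ for small $\delta$. Thus $I-\nu S$ is bounded above, and $S$ is bounded along a minimizing sequence.

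Such a sequence is uniformly integrable, so a subsequence converges weakly in $L^1$. Along it, \eqref{local} holds with $\nu\to0$ as $\delta\to0$. Hence $I$ passes to the limit. So do the moments, and $S$ is weakly lower semicontinuous.
\end{proof}

\section{Estimates in terms of the eigenvalues of $M$}\label{eigen}

Define
\[
\Lambda(r)=2+\frac1N\Big(\frac1r-1\Big)\Big(N-1-\frac1r\Big),
\]
\[
K_\lambda(r)=\frac{(N+1)r-1}N-\frac{\lambda r^2}{1+r}=\frac{r^2}{1+r}\big(\Lambda(r)-\lambda\big).
\]
On $[\frac2N,1]$ the function $\Lambda$ decreases strictly from $\frac{(N+2)^2}{4N}$ to $2$, and $\Lambda(r)\le1+\frac1r$.

\begin{theorem}\label{trap}
There is an absolute $\epsilon_0\in(0,\frac13]$ such that the following holds. Let $\frac2N\le\kappa<1$ and $2\le\lambda\le\Lambda(\kappa)$. If $N\le4$, assume also $\lambda\le2+\epsilon_0$. Then every centered density with $m\le\kappa$ satisfies
\[
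S(\rho)-\lambda I(\rho)\ge\Psi_\lambda(m):=\int_{2/N}^{\max\{m,2/N\}}\frac{K_\lambda(r)}{2r(1-r)}\,dr\ge0 .
\]
\end{theorem}

We need two variations. Neither requires any smoothness of $\rho$.

\begin{lemma}\label{first}
Let $\lambda>0$, and let $\rho$ be centered with $m>\frac1{N+1}$. There are $\tau\in(0,m(1-m)]$ and centered densities $\rho_\epsilon$ such that, as $\epsilon\downarrow0$,
\[
m(\rho_\epsilon)=m-2\tau\epsilon+o(\epsilon),\qquad(S-\lambda I)(\rho_\epsilon)\le(S-\lambda I)(\rho)-K_\lambda(m)\epsilon+o(\epsilon).
\]
\end{lemma}

\begin{proof}
When $\rho$ is transported by a smooth family of diffeomorphisms with initial velocity $V$,
\[
\dot S=-\frac1N\int\rho\operatorname{div}V,\qquad\dot I=\frac12\iint\frac{V(\xi)\cdot\eta+V(\eta)\cdot\xi}{1-s}\,\rho(\xi)\rho(\eta).
\]
The last kernel is bounded. Since $\rho$ is centered, both derivatives vanish for $V=\nabla\xi_j$.

Let $v$ be a unit vector with $Mv=mv$, and put $x=v\cdot\xi$, $y=v\cdot\eta$. For $V=x\nabla x$ we find
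\[
\dot S=\frac{(N+1)m-1}N,\qquad\dot I=m-\frac12\iint\frac{(x-y)^2}{1-s}\rho\rho\le\frac{m^2}{1+m}.
\]
The inequality is that of \cite[Lemma 3.7]{GLWY}. It follows from Cauchy--Schwarz, because $\iint(x-y)^2\rho\rho=2m$ and $\iint(x-y)^2(1-s)\rho\rho=2m(1+m)$. Thus $\dot S-\lambda\dot I\ge K_\lambda(m)$.

Let $V_v$ be the projection of $x\nabla x$ onto the orthogonal complement of the fields $\nabla\xi_j$ in $L^2(\rho\,dw)$. Let $V$ have the least norm in the convex hull of all the $V_v$, and put $\tau=\int|V|^2\rho$. Then
\[
\min_v\int V_v\cdot V\rho=\tau\le\int x^2(1-x^2)\rho\le m(1-m).
\]
We have $V=\nabla(\frac12\xi\cdot B\xi-\ell\cdot\xi)$ for a vector $\ell$ and a symmetric matrix $B$ of trace one supported on the top eigenspace of $M$. That eigenspace is proper, so $V\ne0$ and $\tau>0$.

Transport $\rho$ along $-V$ for time $\epsilon$. Since $\int V\rho=0$, the center of mass is $O(\epsilon^2)$. Because $\mathrm{Id}-M$ is invertible, the implicit function theorem lets us restore it exactly by a map $\Phi_\zeta$ with $\zeta=O(\epsilon^2)$. Finally $v\cdot\dot Mv=-2\int V_v\cdot V\rho$, and first-order perturbation of the largest eigenvalue gives the formula for $m(\rho_\epsilon)$.
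\end{proof}

\begin{lemma}\label{second}
Let $\lambda>0$, and let $\rho$ be an $L^1$-local minimizer of $S-\lambda I$ among centered densities. With $x$ as above, put $h=\rho x-(N+1)mx$. Then
\begin{equation}\label{secvar}
\frac m{1-m}\big((N+1)m-1\big)(\lambda m-1)\ge2\lambda NI(h).
\end{equation}
In particular, either $\rho\equiv1$ or $\lambda m>1$.
\end{lemma}

\begin{proof}
Let $\sigma=(1+\epsilon x)\rho$. Then
\[
\int\varphi_\zeta\sigma=\epsilon m\,v\cdot\zeta-\tfrac12\zeta\cdot(\mathrm{Id}-M)\zeta+O(|\epsilon||\zeta|^2+|\zeta|^3).
\]
So $\sigma$ has a Hersch point $\zeta=O(\epsilon)$, at which $\int\varphi_\zeta\sigma=\frac{m^2\epsilon^2}{2(1-m)}+O(\epsilon^3)$. By \eqref{push}, the coefficient of $\epsilon^2/2$ in $(S-\lambda I)(\tilde\sigma)$ is
\[
\frac mN-2\lambda I(\rho x)+(\lambda-1)\frac{m^2}{1-m},
\]
and it must be nonnegative. The function $h$ is orthogonal to the harmonics of degrees $0$ and $1$. Hence $2I(\rho x)=\frac{N+1}Nm^2+2I(h)$, and \eqref{secvar} follows. If $\rho\not\equiv1$, then $h\ne0$ and $I(h)>0$, which forces $\lambda m>1$.
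\end{proof}

\begin{proof}[Proof of Theorem \ref{trap}]
By continuity we may assume $\lambda<\Lambda(\kappa)$, so that $K_\lambda>0$ on $[\frac2N,\kappa]$. Fix $0<\beta<1$, and let $\rho$ be a minimizer from Proposition \ref{exist} with $R=\beta\Psi_\lambda$. It suffices to show that $\rho\equiv1$ and then let $\beta\to1$.

If $m\ge\frac2N$, the variation in Lemma \ref{first} is admissible and lowers the functional by at least $(1-\beta)K_\lambda(m)\epsilon+o(\epsilon)$. Therefore $m<\frac2N$, and $\rho$ is a local minimizer of $S-\lambda I$ among all centered densities.

Suppose $\rho\not\equiv1$, so that $\lambda m>1$. For $N\ge5$ this contradicts $\lambda m<\frac{(N+2)^2}{2N^2}<1$.

For $N=3,4$ we have $\lambda\le3$, hence $(N+1)m>\frac43$. Fix $\chi(x)=x/(x^2+\delta)$ with $\delta>0$ so small that $\int x\chi(x)\ge0.9$ in both dimensions. Since $x\chi(x)\le1$, we get $-\int h\chi\ge0.2$. Thus $I(h)\ge c$ by \eqref{CS}. As $m<\frac23$, \eqref{secvar} yields $\lambda m\ge1+c$. If $\epsilon_0$ is small, it follows that $m\ge\frac12+c$, with $c$ independent of $\epsilon_0$.

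For $N=4$ this contradicts $m<\frac2N$. For $N=3$, the function $K_2(r)=\frac{(1-r)(2r-1)}{3(1+r)}$ is positive on $[\frac12+c,\frac23]$. So $K_\lambda(m)>0$ when $\epsilon_0$ is small, and Lemma \ref{first} contradicts minimality.
\end{proof}

\begin{corollary}\label{weak}
Every centered density satisfies
\[
D(\rho)\ge c(1-m)I(\rho)\qquad\text{and}\qquad D(\rho)\ge c\min\{I(\rho),1\}.
\]
\end{corollary}

\begin{proof}
Take $\kappa=\max\{m,\frac1{1+\epsilon_0}\}$ and $\lambda=\Lambda(\kappa)$. Then $\frac29(1-\kappa)\le\lambda-2\le\epsilon_0$. This gives the first bound, and the second when $m\le\frac34$. For $m>\frac34$, take $\lambda=2$ to get
\[
D(\rho)\ge\int_{2/3}^{3/4}\frac{(N-1)r-1}{2Nr(1+r)}\,dr\ge c .\qedhere
\]
\end{proof}

\section{The two-bubble regime}\label{two}

The aim of this section is the following estimate, in which the dimension may vary along the sequence.

\begin{theorem}\label{bubbles}
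Consider a sequence of centered densities with $D(\rho)\le d_N$ and $I(\rho)\to\infty$. Then
\[
D(\rho)\ge d_N-(A_N+o(1))e^{-4I(\rho)}.
\]
\end{theorem}

\subsection{Estimates for one bubble}
Fix $\theta=10^{-3}$. We use the same letter for a density and the measure it defines.

\begin{lemma}\label{one}
Let $\sigma$ be a density with Hersch point $\zeta=(\tanh t)p$, and put $H=\frac1N\int\sigma\log(\sigma/b_\zeta)$.
\begin{enumerate}
\item[(a)] For every $v\in\SN$, $\ \sigma\{\xi:1-v\cdot\xi>\frac19(1-v\cdot\zeta)\}\ge\frac13$.
\item[(b)] For $R\ge1$, $\ \int_{r>R}r\,\sigma\le6H+Ce^{-R/2}$. If also $t\ge2$ and $te^{-t}\le\theta$, then
\[
\int_{r>R}\min\{1-p\cdot\xi,\theta\}\,\sigma\le\frac{12\theta H}t+Ce^{-2t-R/2}.
\]
\item[(c)] $S(\sigma)-I(\sigma)\ge\frac12H$, $\ 0\le I(\sigma)-\int\varphi_\zeta\sigma\le\frac12H$, and $|I(\sigma)-t|\le C(1+H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
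(a) Put $k=1-v\cdot\zeta$. By \eqref{conf},
\[
1-\Phi_\zeta(v)\cdot\Phi_\zeta(\xi)=\frac{(1-|\zeta|^2)(1-v\cdot\xi)}{k(1-\zeta\cdot\xi)}.
\]
This function takes values in $[0,2]$ and has $\sigma$-mean $1$. We have $1-|\zeta|^2\le2k$. The triangle inequality in $\mathbb R^{N+2}$, applied to $(\xi,0)$, $(v,0)$ and $(\zeta,\sqrt{1-|\zeta|^2})$, gives $\sqrt{1-\zeta\cdot\xi}\ge\sqrt k-\sqrt{1-v\cdot\xi}$. So the function is at most $\frac12$ where $1-v\cdot\xi\le k/9$, and (a) follows.

(b) Suppose $0\le F\le\frac r6\mathbf 1_{\{r>R\}}$ and $F\le Ke^{2r}$. The entropy inequality gives
\[
\int F\sigma\le H+\frac1N\log\int e^{NF}b_\zeta\le H+\int Fe^{NF}b_\zeta .
\]
For $r\ge1$ we have $e^{r/6}\sech r<0.77$. Hence the last integral is at most
\[
8K\sqrt N\,(0.77)^{N-3}\int_R^\infty e^{-r/2}dr\le CKe^{-R/2}.
\]
Apply this to $F=\frac r6\mathbf 1_{\{r>R\}}$ and to $F=\frac t{12\theta}\min\{1-p\cdot\xi,\theta\}\mathbf 1_{\{r>R\}}$. For the second function, \eqref{cyl} allows $K=\frac t{6\theta}e^{-2t}$. It satisfies $F\le\frac t{12}\le\frac r6$ for $r\ge\frac t2$, and $F\le\frac{te^{-t}}{6\theta}\le\frac r6$ for $1\le r\le\frac t2$.

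(c) We have $S(\tilde\sigma)=H$, and Corollary \ref{weak} gives $0\le I(\tilde\sigma)\le\frac12H$. The first two claims now follow from \eqref{push}. The third follows from (b), since $0\le t-\varphi_\zeta\le\log2+2\max\{r,0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{bubbles}}
All assertions below hold far enough along the sequence. By Corollary \ref{weak}, $m\to1$.

\medskip\noindent\textbf{Step 1: Splitting.}
Let $\phi(x)=\max\{-1,\min\{1,\frac x{1-\theta}\}\}$ and $\Theta(x)=\int_0^x\phi$. Choose $v\in\SN$ maximizing $\int\Theta(v\cdot\xi)\rho$, and put $x=v\cdot\xi$. Then $\int\phi(x)\xi\rho$ is parallel to $v$. Since
\[
\tfrac12(1-|x|)\le\Theta(1)-\Theta(x)\le1-x^2,
\]
comparison with a top eigenvector of $M$ gives $\int(1-|x|)\rho\le2(1-m)\to0$.

Define weights $w_\pm$ and densities $\sigma_\pm$ by $w_\pm\sigma_\pm=\frac12(1\pm\phi(x))\rho$. Because $\rho$ is centered,
\begin{equation}\label{means}
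\int\xi\sigma_\pm=\pm(1-q_\pm)v,\qquad\varepsilon:=w_+-w_-=\int(\phi(x)-x)\rho=w_+q_+-w_-q_-,
\end{equation}
where $q_\pm=\int(1\mp x)\sigma_\pm\to0$ and $w_\pm\to\frac12$.

Let $\zeta_\pm$, $t_\pm$, $p_\pm$, $H_\pm$ belong to $\sigma_\pm$ as in Lemma \ref{one}. Part (a) of that lemma gives $1\mp v\cdot\zeta_\pm\le27q_\pm$. Hence $t_\pm\to\infty$ and $|p_\pm\mp v|\to0$. Replacing $v$ by $-v$ if necessary, assume $t_+\ge t_-$, and write
\[
t=t_-,\qquad\Delta=t_+-t_-,\qquad H=H_++H_-,\qquad q=q_++q_- .
\]
Put $g_\pm=\int\min\{1-p_\pm\cdot\xi,\theta\}\sigma_\pm$. Then $g_\pm\to0$ and $q_\pm\le\int(1-p_\pm\cdot\xi)\sigma_\pm\le2g_\pm/\theta$. Lemma \ref{one}(b) with $R=1$, together with \eqref{cyl}, gives
\begin{equation}\label{g}
g_\pm\le Ce^{-2t_\pm}+\frac{12\theta H_\pm}{t_\pm},\qquad|\varepsilon|\le q\le Ce^{-2t}+\frac{24H}t .
\end{equation}

\medskip\noindent\textbf{Step 2: The mass imbalance.}
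We claim that
\begin{equation}\label{imb}
\varepsilon\le12g_+-\tfrac1{60}e^{-2t}.
\end{equation}
By \eqref{means},
\[
|v-p_+|\le2\int|\xi-p_+|\sigma_+\le2\sqrt{2g_+}+4g_+/\theta,
\]
so $|v-p_+|^2\le9g_+$. Since $1-x\le2(1-p_+\cdot\xi)+|v-p_+|^2$, we get $\int\min\{1-x,\theta\}\sigma_+\le11g_+$. On $\{x\ge0\}$ we have $\rho\le2w_+\sigma_+$ and $0\le\phi(x)-x\le\min\{1-x,\theta\}$. This hemisphere therefore contributes at most $12g_+$ to $\varepsilon$.

On $\{x<0\}$ we have $\phi(x)-x\le0$. On $\{1+x\le\theta\}$, moreover, $(\phi(x)-x)\rho=-w_-(1+x)\sigma_-$. Note that $1+v\cdot\zeta_-\ge1-\tanh t\ge e^{-2t}$. By Lemma \ref{one}(a), the set $\{\frac19e^{-2t}<1+x\le\theta\}$ has $\sigma_-$-mass at least $\frac13-o(1)$. This proves \eqref{imb}.

\medskip\noindent\textbf{Step 3: The interaction.}
Let $Y=\iint\log\frac2{1-s}\,\sigma_+(\xi)\sigma_-(\eta)\ge0$ and $I_\pm=I(\sigma_\pm)$. Then
\begin{equation}\label{Isplit}
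I(\rho)=w_+^2I_++w_-^2I_-+w_+w_-(Y-\gamma_N).
\end{equation}
Since $\rho\ge w_\pm\sigma_\pm$, we also have $S(\rho)\ge w_+S(\sigma_+)+w_-S(\sigma_-)-\frac{\log2}N$. With Lemma \ref{one}(c) and $4w_+w_-=1-\varepsilon^2$, this gives
\begin{equation}\label{expand}
D(\rho)-d_N\ge\tfrac15H-\varepsilon(w_+I_+-w_-I_-)-\tfrac12Y-\varepsilon^2 .
\end{equation}

To bound $Y$, observe that
\begin{equation}\label{far}
\log\frac2{1-s}\le\frac{1+s}{1-s},\qquad\iint(1+s)\sigma_+\sigma_-\le q .
\end{equation}
So the pairs with $1-s\ge\theta/4$ contribute at most $Cq$.

Each $\sigma_\pm$ is supported in $\{1\pm x\ge\theta\}$. For the remaining pairs, both points therefore lie in the band $\mathcal A=\{1-|x|\ge\theta/4\}$. Let $\nu_\pm=\sigma_\pm(\mathcal A)\le Cq_\pm$. If either mass is zero, these pairs contribute nothing. Otherwise put $\hat\sigma_\pm=\sigma_\pm\mathbf 1_{\mathcal A}/\nu_\pm$. On $\mathcal A$ we have $b_{\zeta_\pm}\le1$. Using $y\log y\ge-1/e$ twice, we get
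\[
\nu_\pm S(\hat\sigma_\pm)\le\frac1N\int_{\mathcal A}\sigma_\pm\log\frac{\sigma_\pm}{b_{\zeta_\pm}}-\frac{\nu_\pm\log\nu_\pm}N\le H_\pm+1 .
\]
By $I(\hat\sigma_+-\hat\sigma_-)\ge0$ and \eqref{HLS}, the contribution of $\mathcal A\times\mathcal A$ to $Y$ is at most
\begin{equation}\label{band}
\nu_+\nu_-\big(\gamma_N+S(\hat\sigma_+)+S(\hat\sigma_-)\big)\le C(\nu_++\nu_-)(1+H).
\end{equation}
Altogether, $Y\le Cq(1+H)$.

\medskip\noindent\textbf{Step 4: The two scales are comparable.}
By \eqref{g}, $|\varepsilon|t\le C(1+H)$. Lemma \ref{one}(c) then gives $w_+I_+-w_-I_-=w_+\Delta+O(1+H)$. Also $q(1+H)\le Ce^{-2t}+o(1)H$. Hence \eqref{expand} implies
\[
0\ge D(\rho)-d_N\ge\tfrac16H-\varepsilon w_+\Delta-Ce^{-2t}.
\]
Now insert \eqref{imb}. Since $\Delta\le t_+$ and $\Delta e^{-2\Delta}\le1$, \eqref{g} gives $12g_+\Delta\le Ce^{-2t}+144\theta H$. As $144\theta w_+<\frac1{12}$, we obtain
\[
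0\ge\tfrac1{12}H+(c\Delta-C)e^{-2t}.
\]
Therefore
\begin{equation}\label{apriori}
\Delta\le C,\qquad H\le Ce^{-2t}.
\end{equation}

\medskip\noindent\textbf{Step 5: The exact coefficient.}
It suffices to argue along subsequences on which $N$ is constant or $N\to\infty$. For each sign, use the coordinates $(r,\omega)$ attached to $\zeta_\pm$.

If $N$ is constant, Pinsker's inequality and \eqref{apriori} give $\|\sigma_\pm-b_{\zeta_\pm}\|_1\to0$. If $N\to\infty$, then $r\to0$ in $\sigma_\pm$-probability. Indeed, for fixed $\delta>0$ the set $\{|r|>\delta\}$ has $b_{\zeta_\pm}$-mass exponentially small in $N$, while the relative entropy $NH_\pm$ is $o(N)$.

In both cases, Lemma \ref{one}(b) and \eqref{apriori} give, for each $R\ge1$,
\begin{equation}\label{tail}
\int_{r>R}\big(r+e^{2t_\pm}(1-p_\pm\cdot\xi)\big)\sigma_\pm\le Ce^{-R/2}+o(1).
\end{equation}
We may thus pass to the limit in \eqref{cyl}. By \eqref{mom} and Lemma \ref{one}(c),
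\[
e^{2t_\pm}\int(1-p_\pm\cdot\xi)\sigma_\pm=\frac{2N}{N-2}+o(1),\qquad I_\pm=t_\pm-\gamma_N+o(1).
\]

Next, $e^{t_\pm}$ times the component of $\int\xi\sigma_\pm$ orthogonal to $p_\pm$ equals
\[
\int\frac{2e^r}{1+e^{2r-2t_\pm}}\,\omega\,\sigma_\pm .
\]
This tends to zero. The tails are controlled by \eqref{tail}. For constant $N$, use the symmetry of $b_{\zeta_\pm}$ in $\omega$. For $N\to\infty$, use $r\to0$ and the Hersch condition $\int(\sech r)\omega\,\sigma_\pm=0$. By \eqref{means}, it follows that $|p_\pm\mp v|=o(e^{-t})$.

Put $q_0=\frac{2N}{N-2}e^{-t_+-t_-}$. The preceding limits and \eqref{means} give
\[
q_\pm=q_0\big(e^{\mp\Delta}+o(1)\big),\qquad\varepsilon=-q_0\big(\sinh\Delta+o(1)\big),\qquad w_+I_+-w_-I_-=\frac\Delta2+o(1).
\]
By \eqref{tail}, $\sigma_\pm$ has mass $o(q_0)$ outside any cap of fixed radius about $\pm v$. Hence \eqref{far} and \eqref{band} yield
\[
Y\le\big(\tfrac12+o(1)\big)q=q_0\big(\cosh\Delta+o(1)\big).
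\]
Substituting in \eqref{expand}, we find
\[
D(\rho)-d_N\ge\frac{q_0}2\big(\Delta\sinh\Delta-\cosh\Delta-o(1)\big)\ge-\frac{q_0}2\big(1+o(1)\big),
\]
because $\Delta\sinh\Delta-\cosh\Delta$ increases on $[0,\infty)$. Finally, \eqref{Isplit} gives $4I(\rho)=t_++t_--3\gamma_N+o(1)$. Thus $\frac12q_0=(A_N+o(1))e^{-4I(\rho)}$, which proves the theorem. \qed

\section{Proofs of Theorems \ref{main} and \ref{free}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat $\alpha=\frac12$. Let $\rho=e^{Nu}/\int e^{Nu}$, $Z=\E(u)$ and $z=4I(\rho)$. By \eqref{square},
\begin{equation}\label{zZ}
\J_{1/2}(u)\ge D(\rho)+\tfrac12(\sqrt Z-\sqrt z)^2 .
\end{equation}
Corollary \ref{weak} therefore gives
\begin{equation}\label{small}
\J_{1/2}(u)\ge c\min\{Z,1\}.
\end{equation}

Consider any sequence, possibly with varying $N$, such that $Z\to\infty$ and $\J_{1/2}(u)\le d_N$. By \eqref{zZ}, $|\sqrt Z-\sqrt z|\le1$, so Theorem \ref{bubbles} applies to $\rho$. Using \eqref{zZ} again, we get $(\sqrt Z-\sqrt z)^2\le Ce^{-z}$, and hence $Z=z+o(1)$. This proves
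\begin{equation}\label{large}
\J_{1/2}(u)\ge d_N-(A_N+o(1))e^{-Z}\qquad(Z\to\infty),
\end{equation}
uniformly in $N$ and $u\in\mathcal L_N$. Together with Proposition \ref{example}, this gives (ii).

Choose an absolute $Z_0\ge\log18$ such that
\begin{equation}\label{Z0}
\J_{1/2}(u)\ge d_N-\big(A_N+\tfrac1{20}\big)e^{-Z}\ge d_N-e^{-Z}\qquad\text{for }Z\ge Z_0 .
\end{equation}
Since $d_N>\frac19$, this implies \eqref{eq:main} for $Z\ge Z_0$ whenever $C_0\ge18$. For $Z\le Z_0$, inequality \eqref{eq:main} follows from \eqref{small} if $C_0$ is large. This proves (i).

For (iii), let $N$ be large. Then $A_N+\frac1{20}\le d_N$, so \eqref{Z0} settles the range $Z\ge Z_0$. We may thus assume $Z\le Z_0$ and $\J_{1/2}(u)\le d_N$, which gives $z\le C$. Put $\ell=\log2$. It suffices to show that $2\J_{1/2}(u)\ge\ell(1-e^{-Z})$.

If $m\le\frac1{10}$, use Theorem \ref{trap} with $\kappa=\frac1{10}$ and $\lambda=10$, which is allowed for $N\ge99$. It gives $D(\rho)\ge2z$. Then \eqref{zZ} yields $2\J_{1/2}(u)\ge\frac45Z$, which is enough.

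Let $m>\frac1{10}$. Since $\E(x^2)\le C/N^2$ for $x=v\cdot\xi$, we use \eqref{CS} in the following explicit form. The second-degree part of $x^2$ has squared norm at most $\frac3{(N+1)(N+3)}$, and $P_N/(N-1)!$ acts on it by $N(N+1)$. So $\E(x^2)\le\frac32$, and
\[
\big(m-\tfrac1{N+1}\big)^2\le\tfrac32z .
\]
Thus $c\le z\le C$. Apply Theorem \ref{trap} with $\kappa=m$ and $\lambda=\Lambda(m)$. Here
\[
\frac{K_\lambda(r)}{2r(1-r)}=\frac1{2(1+r)}-\frac1{2Nr}-\frac{(\lambda-2)r}{2(1-r^2)},\qquad\lambda-2=\frac{1-m}m\Big(1+O\big(\tfrac1N\big)\Big).
\]
With $z_m=-\log(1-m^2)$, and since $(1-m)z_m$ is bounded, integration gives
\[
2D(\rho)\ge\log(1+m)+\frac{1-m}{2m}(z-z_m)-\frac{C\log N}N .
\]
The first two terms form the tangent line at $z_m$ of the concave function $z\mapsto\log(1+\tau)$, where $\tau=\sqrt{1-e^{-z}}$. Consequently,
\begin{equation}\label{profile}
2\J_{1/2}(u)\ge\log(1+\tau)+(\sqrt Z-\sqrt z)^2-\frac{C\log N}N .
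\end{equation}

Put $\beta=\ell e^{-z}$. By concavity $\ell(1-e^{-Z})\le\ell\tau^2+\beta(Z-z)$. Maximizing over $\sqrt Z$, we get
\[
\beta(Z-z)-(\sqrt Z-\sqrt z)^2\le\frac{\beta^2z}{1-\beta}\le\frac{\ell^2}{\sqrt{1-\ell}}\,\tau(1-\tau)\le0.868\,\tau(1-\tau).
\]
The middle step uses $z\le\tau^2e^{z/2}$, $\ 1-\beta\ge2\tau\sqrt{(1-\ell)e^{-z}}$ and $e^{-z}\le2(1-\tau)$. On the other hand, $\log(1+\tau)$ has positive third derivative, so it dominates its Hermite interpolant at the nodes $0,1,1$. This gives
\[
\log(1+\tau)-\ell\tau^2\ge\big(2\ell-\tfrac12\big)\tau(1-\tau)\ge0.886\,\tau(1-\tau).
\]
Thus \eqref{profile} yields
\[
2\J_{1/2}(u)-\ell(1-e^{-Z})\ge0.018\,\tau(1-\tau)-\frac{C\log N}N .
\]
Since $c\le z\le C$, the right-hand side is positive for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
First let $\alpha\le\frac N{N+1}$, so that $\beta:=N(\frac1\alpha-1)\ge1$. Put $\rho=e^{Nu}/\int e^{Nu}$. The function $\zeta\mapsto\int e^{-\beta\varphi_\zeta}\rho$ tends to infinity as $|\zeta|\to1$, so it has a minimum point $\zeta$. At that point $\int\Phi_\zeta\,e^{-\beta\varphi_\zeta}\rho=0$. Define $\tilde u$ by
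\[
u=\tilde u\circ\Phi_\zeta+\tfrac1\alpha\varphi_\zeta .
\]
A change of variables shows that $\tilde u\in\mathcal L_N$ and $\int e^{N\tilde u}=\int e^{Nu-\beta\varphi_\zeta}$.

By conformal covariance of $P_N$, we have $\E(f\circ\Phi_\zeta)=\E(f)$, and $\E(f)+\int f$ is invariant under $f\mapsto f\circ\Phi_\zeta+\varphi_\zeta$; see \cite{Be,CY95}. Taking $f=\alpha\tilde u$ gives
\begin{equation}\label{transfer}
\J_\alpha(u)=\J_\alpha(\tilde u)+\frac1N\log\int e^{-\beta\varphi_\zeta}\rho .
\end{equation}
Since $\beta\ge1$, Jensen's inequality gives
\[
\int e^{-\beta\varphi_\zeta}\rho\ge\bigg(\frac{1-\zeta\cdot a(u)}{\sqrt{1-|\zeta|^2}}\bigg)^\beta\ge\big(1-|a(u)|^2\big)^{\beta/2}.
\]
Apply \eqref{eq:main} to $\tilde u$ and note that $\E(\tilde u)=\E(u-\varphi_\zeta/\alpha)\ge Z$. This proves \eqref{eq:free} with the stated remainder.

On $[\frac N{N+1},1]$, both sides of \eqref{eq:free} are affine in $\alpha$. The case $\alpha=1$ is Beckner's inequality, so \eqref{eq:free} holds on this interval too. Optimality is Proposition \ref{example2}.
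\end{proof}

\appendix
\section{Optimality of the constants}\label{optimal}

In this appendix $N$ is fixed, $\zeta=(\tanh t)p$, and $t\to\infty$.

\begin{proposition}\label{example}
For every large $Z$ there is $u\in\mathcal L_N$ with $\E(u)=Z$ and $\J_{1/2}(u)\le d_N-(A_N+o(1))e^{-Z}$.
\end{proposition}

\begin{proof}
Let $b_\pm=b_{\pm\zeta}$, $\rho=\frac12(b_++b_-)$ and $u=2G\rho$. The function $u$ is even, so $u\in\mathcal L_N$. We have $\E(u)=4I(\rho)$. The entropy inequality $\frac1N\log\int e^{Nu}\ge\int u\rho-S(\rho)$ gives $\J_{1/2}(u)\le D(\rho)$.

By \eqref{cyl}--\eqref{push},
\[
S(b_\pm)=I(b_\pm)=t-\gamma_N+o(1),\qquad q:=\int(1-p\cdot\xi)b_+=\Big(\frac{2N}{N-2}+o(1)\Big)e^{-2t}.
\]
Moreover, since $N\ge3$,
\[
N\big(S(\rho)-S(b_+)\big)+\log2=\int b_+\log\Big(1+\frac{b_-}{b_+}\Big)\le\int\sqrt{b_+b_-}=O(te^{-Nt})=o(q).
\]
The interaction satisfies
\[
Y=\iint\log\frac2{1-s}\,b_+b_-\ge\frac12\iint(1+s)b_+b_-=q+o(q).
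\]
Hence, by \eqref{Isplit},
\[
D(\rho)\le d_N-\frac q2+o(q),\qquad\E(u)\ge2t-3\gamma_N+o(1).
\]
These two bounds give the stated inequality. Since $\E(u)$ is continuous in $t$ and tends to infinity, it takes every large value.
\end{proof}

\begin{proposition}\label{example2}
Let $\frac12\le\alpha\le1$. If $\J_\alpha(u)\ge k\log(1-|a(u)|^2)$ for all smooth $u$, then $k\ge\frac{1-\alpha}2\max\{\frac1\alpha,\frac{N+1}N\}$.
\end{proposition}

\begin{proof}
For $u=\epsilon\xi_1$ with $\epsilon\downarrow0$,
\[
\J_\alpha(u)=-\frac{(1-\alpha)N}{2(N+1)}\epsilon^2+O(\epsilon^4),\qquad|a(u)|=\frac{N\epsilon}{N+1}+O(\epsilon^3).
\]
Thus $k\ge\frac{(1-\alpha)(N+1)}{2N}$.

Next take $u=\varphi_\zeta/\alpha$ and $\beta=N(\frac1\alpha-1)$. The identity \eqref{transfer} holds for any $\zeta$, and with $\tilde u=0$ it reads $\J_\alpha(u)=-\frac1N\log\int e^{\beta\varphi_\zeta}b_\zeta$. By \eqref{cyl}, \eqref{mom} and dominated convergence,
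\[
\J_\alpha(u)=-\frac{1-\alpha}\alpha\,t+O(1),\qquad\log\big(1-|a(u)|^2\big)=-2t+O(1).
\]
Thus $k\ge\frac{1-\alpha}{2\alpha}$.
\end{proof}

\medskip
\noindent\emph{Correction to the proof of Theorem \ref{main}(iii).} In the case $m>\frac1{10}$, the opening clause ``Since $\E(x^2)\le C/N^2$'' should read ``Since $\int x^4\le C/N^2$'', where $v$ is a unit top eigenvector of $M$. The bound derived and used there is $\E(x^2)\le\frac32$.

\end{document}
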